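\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\title{On Hamada's conjecture for the hyperplanes of affine spaces over $\F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The points and hyperplanes of $\F_4^n$ form a $2$-$(4^n,4^{n-1},(4^{n-1}-1)/3)$ design whose incidence matrix has rank $(n+1)^2$ over $\F_2$. A conjecture of Hamada from 1973 predicts that no design with these parameters has smaller rank. We prove this inequality for all sufficiently large $n$. The design need not be resolvable or have any automorphisms. For every fixed prime power $q\geq 3$, we also give a lower bound of order $n^2$ for the corresponding designs over $\F_q$.
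\end{abstract}

\section{Introduction}

We first fix the terminology in which Hamada's conjecture is phrased. A $2$-$(v,k,\lambda)$ design is a set of $v$ points with a family of $k$-element subsets, called blocks, such that any two distinct points lie in exactly $\lambda\geq 1$ blocks. Its $p$-rank is the rank over $\F_p$ of its point-block incidence matrix. The points and the $d$-dimensional flats of the affine (projective) space of dimension $n$ over $\F_q$ form a design, denoted $AG_d(n,q)$ (respectively $PG_d(n,q)$). These are the geometric designs. Their ranks are known, and for affine hyperplanes the formula is short.

\begin{theorem}[see \cite{Hamada} and {\cite[Chapter 5]{AK}}]\label{thm:geometric}
If $q=p^s$ and $n\geq 2$, then the $p$-rank of $AG_{n-1}(n,q)$ is $\binom{n+p-1}{n}^s$.
\end{theorem}

Hamada in \cite{Hamada} conjectured that a geometric design has the least $p$-rank among the designs with its parameters, and that no other design attains this rank. For affine hyperplanes, the first assertion reads as follows.

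\begin{conjecture}[Hamada's inequality for affine hyperplanes]\label{conj}
Let $q=p^s$ and $n\geq 2$. Every $2$-$\big(q^n,q^{n-1},\frac{q^{n-1}-1}{q-1}\big)$ design has $p$-rank at least $\binom{n+p-1}{n}^s$.
\end{conjecture}

Hamada and Ohmori in \cite{HO} settled the case $q=2$, together with its projective analogue. Outside the hyperplane designs, Doyen, Hubaut and Vandensavel in \cite{DHV} treated $PG_1(n,2)$ and $AG_1(n,3)$, and Teirlinck in \cite{Teirlinck} treated $AG_2(n,2)$. Tonchev in \cite{Tonchev} obtained a characterization of classical hyperplane designs by a different invariant, in which the nonzero entries of an incidence matrix may vary over $\F_q$.

The uniqueness assertion is false. Harada, Lam and Tonchev in \cite{HLT} found non-geometric $2$-$(64,16,5)$ designs of $2$-rank $16$, which is the rank of $AG_2(3,4)$; see also \cite{MMT}. Infinite families with other parameters were constructed in \cite{JT} and \cite{CJT}. In all of these examples the rank equals that of the geometric design, so they do not decide the inequality.

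Our main result concerns the family that contains the examples of \cite{HLT}.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that, for $n\geq n_0$, every $2$-$\big(4^n,4^{n-1},\frac{4^{n-1}-1}{3}\big)$ design has $2$-rank at least $(n+1)^2$.
\end{theorem}

By Theorem~\ref{thm:geometric} the bound is attained, so this determines the minimum rank exactly. The constant $n_0$ is effective, but we have not computed it. We do not treat small $n$, and we do not classify the designs for which equality holds.

Let $\cD$ be a design as in Theorem~\ref{thm:main} and let $r$ be its $2$-rank. It has $v=4^n$ points and $b=4(v-1)/3$ blocks. We put $N=n+1$. The letter $x$ always denotes a point and $y$ a block, and averages over points or blocks are uniform. Define $\chi_x(y)=-1$ if $x\in y$ and $\chi_x(y)=1$ otherwise. The functions $\chi_x$ generate a multiplicative group $\Gamma$ of order $2^r$, whose elements we call words. The bias of a function $h$ on the blocks is
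$$\theta(h)=\E_y\, h(y).$$
For the geometric design, $\Gamma$ can be identified with the group of Hermitian $N\times N$ matrices over $\F_4$, and a matrix of rank $t$ has bias close to $\pm2^{-t}$ (compare \cite[Section 9.5]{BCN}). This example guides the proof but is not used in it.

We estimate a high moment of $\theta$ from above and from below. Asymptotic notation refers to $n\to\infty$ and is uniform in $\cD$ and in all indices in their stated ranges. A quantity is \emph{negligible} if it is $O(n^{-C})$ for every fixed $C$. Section~\ref{sec:blocks} collects the consequences of the design axioms that we need, and Section~\ref{sec:moments} derives the upper bound.

\begin{proposition}\label{prop:moments}
For every integer $1\leq m\leq n^{1/3}$, we have
$$\frac{1}{2^r}\sum_{g\in\Gamma}\big(b\,\theta(g)^2\big)^m\leq(1+o(1))\,\frac{2^{m^2}}{3^m}\prod_{i\geq 1}\big(1+2^{1-2i}\big).$$
\end{proposition}

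For the lower bound we count words of prescribed bias. Set $\gamma=n^{-2}$ and $t_1=\lfloor n-n^{1/5}\rfloor$, and define
$$L_t=\{g\in\Gamma : |2^t\theta(g)-1|\leq\gamma\},\qquad
\kappa_t=\begin{cases}1+2^{1-t}&\text{if $t$ is odd,}\\ 1&\text{if $t$ is even.}\end{cases}$$
A product of $t$ random generators almost always lies in $L_t$. In Section~\ref{sec:positive} we define numbers $e_t>0$ that measure how often one more generator leads back to $L_{t-1}$, and we prove the following.

\begin{proposition}\label{prop:positive}
For $1\leq t\leq t_1$, we have $e_t\leq\kappa_t+O(\gamma)$ and
$$|L_t|\geq(1-o(1))\,\frac{2^{N^2-(N-t)^2}}{e_1\cdots e_t}.$$
\end{proposition}

These two propositions give only $r\geq N^2-1$. The last unit comes from words of negative bias, which are produced in Section~\ref{sec:negative}. They must exist whenever the bound on $e_t$ is nearly attained.

\begin{proposition}\label{prop:negative}
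Suppose that $n/2\leq t\leq t_1$, that $1/n\leq\nu=o(1)$, and that $e_t\geq 1-o(\nu)$. Let $L_t^-=\{g\in\Gamma : |2^t\theta(g)+1|\leq 2\nu\}$. Then we have
$$|L_t|+|L_t^-|\geq\big(2^{3/8}-o(1)\big)\,\frac{2^{N^2-(N-t)^2}}{e_1\cdots e_t}.$$
\end{proposition}

Theorem~\ref{thm:main} is deduced at the end of Section~\ref{sec:negative}. A coarser form of the counting works for every $q\geq3$, as we show in Section~\ref{sec:general}.

\begin{theorem}\label{thm:general}
Fix $q=p^s\geq 3$ and let $\beta=1+(e^{2\pi i/p}-1)/q$. Every $2$-$(q^n,q^{n-1},\lambda)$ design has $p$-rank at least
$$\Big(\frac{(\log q)^2}{4\log p\,\log(1/|\beta|)}-o(1)\Big)n^2.$$
\end{theorem}

The constant equals $1/2$ for $q=3$ and $1$ for $q=4$, which agrees with Conjecture~\ref{conj}. For $q\geq 5$ the conjecture predicts a higher power of $n$. Rank bounds that are superlogarithmic in the size of the matrix have also appeared recently in the study of matrix rigidity, in the work of Alman \cite{Alman}.

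Two computational lemmas are proved in Appendix~\ref{sec:appendix}.

\section{Correlations between blocks}\label{sec:blocks}

Write $\chi_x(y)=\frac12+\eta(x,y)$, so that $\eta$ takes the values $\frac12$ and $-\frac32$. Each block contains a quarter of the points, and each point lies in a quarter of the blocks. Hence $\eta$ has mean zero in each variable. For a function $h$ on the blocks, and for blocks $y_1,\dots,y_j$, we set
$$\delta_x(h)=\E_y\,\eta(x,y)h(y),\qquad T(y_1,\dots,y_j)=\E_x\prod_{i=1}^j\eta(x,y_i).$$
Then
\begin{equation}\label{eq:step}
\theta(h\chi_x)=\tfrac12\theta(h)+\delta_x(h),\qquad \E_x\,\delta_x(h)=0.
\end{equation}
The next lemma is standard. Its bound on $|T(y,y')|$ is a form of Majumdar's inequality for block intersections \cite{Majumdar}.

\begin{lemma}\label{lem:basic}
For real functions $h$ on the blocks and $f$ on the points, we have
\begin{equation}\label{eq:bessel}
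\E_x\,\delta_x(h)^2\leq\frac1b\,\E_y\,h(y)^2,\qquad \sum_y\big(\E_x\,\eta(x,y)f(x)\big)^2\leq\E_x\,f(x)^2.
\end{equation}
Moreover $T(y,y)=\frac34$ and $|T(y,y')|\leq\frac14$ for $y'\neq y$, and
$$\sum_{y'\neq y}T(y,y')=-\tfrac34,\qquad\sum_{y'\neq y}T(y,y')^2=\tfrac3{16}.$$
\end{lemma}

\begin{proof}
Let $H$ be the $v\times b$ matrix $(\eta(x,y))$ and let $\lambda=(v-4)/12$. The diagonal entries of $HH^{\top}$ are $3b/4=v-1$, and the other entries are $4\lambda-b/4=-1$. So every nonzero singular value of $H$ is $\sqrt v$, which gives \eqref{eq:bessel}.

It also follows that $\mathbf T=(T(y,y'))=H^{\top}H/v$ is an orthogonal projection. Its diagonal entries are $\frac34$, so the squares of the entries in each row add up to $\frac34$. Its row sums vanish because $\E_y\,\eta(x,y)=0$. Finally, $I-\mathbf T$ is positive semidefinite with diagonal entries $\frac14$, which bounds the off-diagonal entries.
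\end{proof}

We add sets of points by symmetric difference. For a set $s$ of points, let $\varphi(s)=1-2|s|/v$. Thus $\varphi(y_1+\dots+y_j)=\E_x\prod_i\big(\frac12+\eta(x,y_i)\big)$. Taking $f=1-2\cdot 1_s$ in \eqref{eq:bessel}, we get
\begin{equation}\label{eq:dual}
\sum_y\big(\varphi(s+y)-\tfrac12\varphi(s)\big)^2\leq 1.
\end{equation}
Call a pair of blocks \emph{correlated} if $|T(y,y')|>\frac1{100}$. By Lemma~\ref{lem:basic} there are $O(b)$ correlated pairs, including the pairs $(y,y)$. Call a triple \emph{plain} if it contains no correlated pair. All tuples are ordered.

\begin{lemma}\label{lem:reps}
\begin{enumerate}
\item The design has no repeated blocks. A nonempty set is the sum of at most $16$ pairs of blocks, and any set is the sum of at most $17b$ triples.
\item A plain triple satisfies $|\varphi(y_1+y_2+y_3)|\leq 0.3$. Any set is the sum of $O(1)$ plain triples.
\end{enumerate}
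\end{lemma}

\begin{proof}
Let $y,y'$ be different members of the family of blocks and let $s=y+y'$. Then $\varphi(s)=\frac14+T(y,y')\leq\frac12$, so $s\neq\emptyset$. Since $\varphi(s+y)=\frac12$, the block $y$ contributes at least $\frac1{16}$ to \eqref{eq:dual}. This proves the claim about pairs. The empty set is the sum of $b$ pairs, so the claim about triples follows by fixing the first block.

Now let $s$ be the sum of a plain triple, and let $\tau=|y_1\cap y_2\cap y_3|/v$. We have $|y_i\cap y_j|/v=\frac1{16}+\frac14T(y_i,y_j)$, and therefore
$$\varphi(s)=\tfrac14+\sum_{i<j}T(y_i,y_j)-8\tau,\qquad 0\leq 8\tau\leq 0.52.$$
Hence $|\varphi(s)|\leq 0.3$. Also $\varphi(s+y_1)=\varphi(y_2+y_3)\geq 0.24$, so \eqref{eq:dual} leaves $O(1)$ choices for $y_1$. Each choice extends in at most $16$ ways.
\end{proof}

\section{Moments of the bias}\label{sec:moments}

This section is devoted to Proposition~\ref{prop:moments}. We bound the moments through an exchangeable pair, a device from Stein's method (see \cite{Chatterjee}). Choose $g\in\Gamma$ and a point $x$ uniformly and independently, and put
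$$Z=\sqrt b\,\theta(g),\qquad Z'=\sqrt b\,\theta(g\chi_x),\qquad D=Z'-\tfrac12Z=\sqrt b\,\delta_x(g).$$
Multiplication by $\chi_x$ is an involution of $\Gamma$, so $(Z,Z')$ and $(Z',Z)$ have the same law. By \eqref{eq:step} and \eqref{eq:bessel}, we have $\E[D\mid g]=0$ and $\E[D^2\mid g]\leq 1$. For most $g$ we can say more.

\begin{lemma}\label{lem:conditional}
Let $U=\E[D^2\mid g]-\frac34$ and $W=\E[D^3\mid g]$. Then $\E U^2=O(1/b)$ and $\E W^2=O(1/b)$.
\end{lemma}

\begin{proof}
Expanding the powers of $D$ gives
$$U=\frac1b\sum_{y\neq y'}T(y,y')g(y)g(y'),\qquad W=\frac1{b^{3/2}}\sum_{y_1,y_2,y_3}T(y_1,y_2,y_3)g(y_1)g(y_2)g(y_3).$$
The map $g\mapsto g(y_1)\cdots g(y_j)$ is a character of $\Gamma$, and two tuples give the same character exactly when they have the same sum. If each character occurs at most $K$ times in a linear combination, then its mean square is at most $K$ times the sum of the squared coefficients. By Lemmas~\ref{lem:basic} and~\ref{lem:reps}, this gives $\E U^2\leq 3/b$.

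For fixed $y_1,y_2$, \eqref{eq:bessel} shows that $\sum_{y_3}T(y_1,y_2,y_3)^2=O(1)$. We split $W$ into two parts. For the plain triples, the sum of the $T^2$ is $O(b^2)$ and $K=O(1)$. For the other triples, the sum of the $T^2$ is $O(b)$ and $K\leq 17b$. Each part therefore has mean square $O(1/b)$.
\end{proof}

The following inequality turns three conditional moments into a recursion for the even moments of $Z$.

\begin{lemma}\label{lem:polynomial}
For every even $k\geq 2$ there are real numbers $\alpha,\alpha'$ with $|\alpha|\leq 2^{O(k)}$ such that
$$f(z,w)=z^k\big(w-\tfrac z2\big)^2+\alpha z^{k-1}\big(w-\tfrac z2\big)^3+\alpha' z^{k+1}\big(w-\tfrac z2\big)-\frac{9\,z^{k+2}}{4(2^{k+1}+1)}$$
satisfies $f(z,w)+f(w,z)\geq 0$ for all real $z,w$.
\end{lemma}

\begin{proof}
This is proved in Appendix~\ref{app:moments}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Write $\mu_k=\E Z^k$. We first need a rough bound. For even $k\geq 0$ we have
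$$z^k\big(w-\tfrac z2\big)^2+w^k\big(z-\tfrac w2\big)^2\geq 4^{-k-3}\big(z^{k+2}+w^{k+2}\big).$$
To check this, we may assume $|w|\leq z=1$. The first term on the left is at least $\frac1{16}$ if $|w|\leq\frac14$, and the second is at least $4^{-k-1}$ otherwise. Substituting $(Z,Z')$ gives $\mu_{k+2}\leq 4^{k+3}\mu_k$. Hence $\mu_k\leq 2^{O(k^2)}$ for even $k$.

Now let $k\geq 2$ be even. By exchangeability, Lemma~\ref{lem:polynomial} gives $\E f(Z,Z')\geq 0$, that is,
$$\frac{9\,\mu_{k+2}}{4(2^{k+1}+1)}\leq\frac34\mu_k+\E[Z^kU]+\alpha\,\E[Z^{k-1}W].$$
By Cauchy--Schwarz, the rough bound and Lemma~\ref{lem:conditional}, we obtain
$$\mu_{k+2}\leq\frac{2^{k+1}+1}{3}\,\mu_k+2^{O(k^2)}b^{-1/2}.$$
The last term is negligible for $k\leq 2n^{1/3}$. Distinct blocks give distinct characters, so $\mu_2=1$. It follows that
$$\mu_{2m}\leq(1+o(1))\prod_{i=1}^m\frac{2^{2i-1}+1}{3}\leq(1+o(1))\,\frac{2^{m^2}}{3^m}\prod_{i\geq 1}\big(1+2^{1-2i}\big),$$
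as required.
\end{proof}

\section{Words of positive bias}\label{sec:positive}

We turn to Proposition~\ref{prop:positive}. Let $x_1,\dots,x_{t_1}$ and $x$ be independent uniform points. For $0\leq t\leq t_1$, define
$$g_t(y)=\prod_{i=1}^t\big(\tfrac12+\eta(x_i,y)\big),\qquad g_t^*(y)=\prod_{i=1}^t\big(\tfrac12-\eta(x_i,y)\big).$$
The function $g_t=\chi_{x_1}\cdots\chi_{x_t}$ is a word. The function $g_t^*$ equals $2^t$ on the blocks through $x_1,\dots,x_t$ and vanishes elsewhere. We will use its nonnegativity to restrict the behaviour of $g_t$.

Both functions have expected bias $2^{-t}$ and expected mean square $1$. By \eqref{eq:step} and \eqref{eq:bessel}, the variance $V_t$ of either bias satisfies $V_{t+1}\leq V_t/4+1/b$, so $V_t\leq 2/b$. Let $\cR$ be the event that
$$|2^t\theta(g_t)-1|\leq\gamma\quad\text{and}\quad|2^t\theta(g_t^*)-1|\leq\gamma\qquad\text{for all }t\leq t_1.$$
Since $4^{t_1}/b$ is negligible, Chebyshev's inequality shows that $1-\PP(\cR)$ is negligible.

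Fix $1\leq t\leq t_1$. The events that interest us have probability of order $4^t/b$, so we use the rescaled expectation $\M_t=6b\,4^{-t}\,\E$. Let $\cA_t$ be the event that $\cR$ holds and $g_t\chi_x\in L_{t-1}$. We define
$$e_t=\M_t[1_{\cA_t}].$$
This is positive, because $\cA_t$ occurs whenever $\cR$ holds and $x=x_t$.

\begin{lemma}\label{lem:count}
For every function $F:L_t\to(0,\infty)$, we have
$$\sum_{g\in L_t}F(g)\geq(1-o(1))\,\frac{2^{N^2-(N-t)^2}}{e_1\cdots e_t}\,\exp\big(\E[\log F(g_t)\mid\cR]\big).$$
\end{lemma}

\begin{proof}
For $g\in L_i$ with $i\geq1$, let $\pi(g)$ be the proportion of points $x$ with $g\chi_x\in L_{i-1}$. Call a sequence $(x_1,\dots,x_t)$ admissible if $g_i\in L_i$ for all $i\leq t$.

Start from a word $g\in L_t$ and repeatedly multiply by a generator chosen uniformly among those that lead to the preceding level, stopping if there is none. This process traces a given admissible sequence with product $g$, in reverse order, with probability $\prod_{i=1}^t(v\,\pi(g_i))^{-1}$. These probabilities add up to at most $1$. Therefore
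$$\sum_{g\in L_t}F(g)\geq\E\Big[1_{\cR}\,F(g_t)\prod_{i=1}^t\pi(g_i)^{-1}\Big]
\geq\PP(\cR)\,\frac{\exp\big(\E[\log F(g_t)\mid\cR]\big)}{\prod_{i=1}^t\E[\pi(g_i)\mid\cR]},$$
where we applied Jensen's inequality to the exponential and then to the logarithm. By definition, $\E[\pi(g_i)\mid\cR]=4^ie_i/(6b\,\PP(\cR))$. Finally $6b=2^{2N+1}(1-1/v)$, and $\prod_{i=1}^t2^{2N+1-2i}=2^{N^2-(N-t)^2}$.
\end{proof}

To bound $e_t$, we introduce
$$X=\tfrac23\,2^t\,\delta_x(g_t),\qquad Y=-\tfrac23\,2^t\,\delta_x(g_t^*).$$
On the event $\cR$ we have
\begin{equation}\label{eq:range}
2^t\theta(g_t\chi_x)=\tfrac12+\tfrac32X+O(\gamma),\qquad -\tfrac13(1+\gamma)\leq Y\leq 1+\gamma.
\end{equation}
The first relation is \eqref{eq:step}. The second holds because $g_t^*\geq 0$ and $-\frac32\leq\eta\leq\frac12$.

\begin{lemma}\label{lem:second}
We have $\M_t\big[(X+Y)^2/4\big]\leq\kappa_t$ and $\M_t[X^2]=2+O(2^{-t})$.
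\end{lemma}

\begin{proof}
Write $T=T(y,y')$. Expanding and averaging over the independent points, we find
$$\M_t[X^2]=\M_t[Y^2]=\tfrac83\,\E_y\sum_{y'}T\big(\tfrac14+T\big)^t,\qquad
\M_t[XY]=-\tfrac83\,\E_y\sum_{y'}T\big(\tfrac14-T\big)^t.$$
Thus $\M_t[(X+Y)^2/4]=\frac43\,\E_y\sum_{y'}P(T)$, where $P(z)=z\big((\frac14+z)^t-(\frac14-z)^t\big)$. The term $y'=y$ is $P(\frac34)=\frac34(1-(-2)^{-t})$. The polynomial $P(z)/z^2$ is even and has nonnegative coefficients, so $P(z)\leq 16z^2P(\frac14)=4z^2\,2^{-t}$ for $|z|\leq\frac14$. By Lemma~\ref{lem:basic}, the other terms add up to at most $\frac34\,2^{-t}$. This gives the bound $1-(-2)^{-t}+2^{-t}=\kappa_t$.

In $\M_t[X^2]$, the term $y'=y$ contributes $2$. For $|T|\leq\frac14$ we have $T(\frac14+T)^t=4^{-t}T+O(2^{-t}T^2)$. So the other terms contribute $O(2^{-t})$, again by Lemma~\ref{lem:basic}.
\end{proof}

The main estimate says that $X$ and $Y$ almost always agree up to sign, even on the scale of $\M_t$.

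\begin{lemma}\label{lem:higher}
For $1\leq t\leq t_1$, the quantity $\M_t[(X^2-Y^2)^2]$ is negligible, and $\M_t[X^4]=O(n)$. If also $t\geq n/2$, then $\M_t[X^3]$ is negligible.
\end{lemma}

\begin{proof}
This is proved in Appendix~\ref{app:positive}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
The bound on $|L_t|$ is Lemma~\ref{lem:count} with $F=1$.

Let $\cE_t$ be the event $|X^2-Y^2|>\gamma$. By Lemma~\ref{lem:higher}, $\M_t[1_{\cE_t}]$ is negligible. On $\cA_t$ we have $X=1+O(\gamma)$ by \eqref{eq:range}. On $\cA_t\setminus\cE_t$ it follows that $|Y|=1+O(\gamma)$, and the lower bound on $Y$ in \eqref{eq:range} forces $Y=1+O(\gamma)$. Hence $(X+Y)^2/4\geq 1-O(\gamma)$ on this event. Lemma~\ref{lem:second} now gives $e_t\leq\kappa_t+O(\gamma)$.
\end{proof}

\section{Words of negative bias}\label{sec:negative}

By \eqref{eq:range}, the value $X=1$ doubles the bias and the value $X=-1$ reverses its sign. The third moment of $X$ is negligible, so if the first value is as frequent as possible, then the second must be equally frequent.

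\begin{proof}[Proof of Proposition~\ref{prop:negative}]
Let $\cG=\cR\setminus\cE_t$. On $\cG$ we have $|X|\leq 1+O(\gamma)$ by \eqref{eq:range}. We first check that the complement of $\cG$ can be ignored. By \eqref{eq:bessel}, the mean of $X^2$ given $x_1,\dots,x_{t_1}$ is always $O(4^t/b)$. Hence $\M_t[X^21_{\cR^c}]=O(1-\PP(\cR))$. Also $\M_t[X^21_{\cE_t}]$ is negligible, by Cauchy--Schwarz and Lemma~\ref{lem:higher}. So $\M_t[X^21_{\cG^c}]$ is negligible, and by Cauchy--Schwarz again so is $\M_t[|X|^31_{\cG^c}]$.

Lemmas~\ref{lem:second} and~\ref{lem:higher} now give $\M_t[X^21_{\cG}]=2+O(\gamma)$ and $\M_t[X^31_{\cG}]=O(\gamma)$. We remove the event $\cA_t$, on which $X=1+O(\gamma)$. Since $1-o(\nu)\leq e_t\leq 1+O(\gamma)$ and $\gamma=o(\nu)$, we get
\begin{align*}
\M_t\big[X^21_{\cG\setminus\cA_t}\big]&=2-e_t+O(\gamma)=1+o(1),\\
\M_t\big[X^2(1+X)1_{\cG\setminus\cA_t}\big]&=2-2e_t+O(\gamma)=o(\nu).
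\end{align*}
As $1+X\geq-O(\gamma)$ on $\cG$, the outcomes with $1+X>\nu$ contribute $o(1)$ to the first line. For the remaining outcomes, \eqref{eq:range} shows that $g_t\chi_x\in L_t^-$. Therefore
\begin{equation}\label{eq:side}
\M_t\big[1_{\cR}\,1_{\{g_t\chi_x\in L_t^-\}}\big]\geq 1-o(1).
\end{equation}

For $g\in L_t$, put $u(g)=\frac94\,b\,4^{-t}\,\PP_x(g\chi_x\in L_t^-)$. For $g\in L_t^-$, define $u(g)$ in the same way with $L_t$ in place of $L_t^-$. A step from either set to the other has $|\delta_x(g)|\geq(\frac32-o(1))2^{-t}$ by \eqref{eq:step}. So \eqref{eq:bessel} gives $u\leq 1+o(1)$ on both sets. Counting these steps from both ends, we obtain
$$\sum_{g\in L_t}u(g)=\sum_{g\in L_t^-}u(g)\leq(1+o(1))\,|L_t^-|.$$
On the other hand, \eqref{eq:side} says that $\E[u(g_t)\mid\cR]\geq\frac38-o(1)$. By concavity, $\log(1+u)\geq(\log 2-o(1))\,u$ in the range of $u$. The result follows from Lemma~\ref{lem:count} with $F=1+u$.
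\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $r\leq N^2$. We will show that $2^r>2^{N^2-1}$.

First we locate levels to which Proposition~\ref{prop:negative} applies. Let $m_0=\lceil n^{1/4}\rceil$ and $t_0=N-m_0\leq t_1$. Every $g\in L_{t_0}$ satisfies $(b\,\theta(g)^2)^{m_0}=(1+o(1))(4^{m_0}/3)^{m_0}$. Comparing Proposition~\ref{prop:positive} with Proposition~\ref{prop:moments} for $m=m_0$, we see that $e_1\cdots e_{t_0}$ is bounded below by a positive constant. The product of the $\max(e_i,1)$ is bounded above, because $e_i\leq\kappa_i+O(\gamma)$. It follows that
$$\sum_{i\leq t_0}\max(1-e_i,0)=O(1).$$
The sum of $1/m$ over $m_0<m\leq n^{1/3}$ has order $\log n$. Hence some $m$ in this range satisfies
$$e_{N-j}\geq 1-O\Big(\frac1{m\log n}\Big)\qquad\text{for }j=m-1,\ m,\ m+1.$$

We apply Proposition~\ref{prop:negative} to the three levels $t=N-j$, with $\nu=1/(m\sqrt{\log n})$. The six sets $L_{N-j}$ and $L_{N-j}^-$ are disjoint. Since $m\nu=o(1)$, every word in $L_{N-j}\cup L_{N-j}^-$ satisfies $(b\,\theta(g)^2)^m=(1+o(1))(4^j/3)^m$. Moreover $e_1\cdots e_t\leq(1+o(1))\prod_{i\geq 0}(1+4^{-i})$. Thus
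$$\sum_{g\in\Gamma}\big(b\,\theta(g)^2\big)^m\geq\frac{2^{3/8}-o(1)}{\prod_{i\geq 0}(1+4^{-i})}\cdot\frac{2^{N^2+m^2}}{3^m}\sum_{j=m-1}^{m+1}2^{-(j-m)^2}.$$
The last sum equals $2$. By Proposition~\ref{prop:moments}, we conclude that
$$2^{r-N^2}\geq\frac{2^{11/8}-o(1)}{\prod_{i\geq 0}(1+2^{-i})}.$$
The denominator is at most $2\cdot\frac32\cdot\frac54\cdot e^{1/4}<5$, and $2^{11/8}>2.59$. So $2^{r-N^2}>\frac12$ for large $n$. Since $r$ is an integer, $r\geq N^2$.
\end{proof}

\section{Case of general $q$}\label{sec:general}

If only the leading term is wanted, second moments are enough. In this section the implied constants may depend on $q$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $v=q^n$ and $\zeta=e^{2\pi i/p}$, and let $r$ be the $p$-rank. Note that $0<|\beta|<1$. Put $\chi_x(y)=\zeta$ if $x\in y$ and $\chi_x(y)=1$ otherwise. These functions generate a group of order $p^r$. For $g$ in this group, let $\delta_x(g)=\E_y\,(1_{x\in y}-1/q)\,g(y)$. Then
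$$\theta(g\chi_x)=\beta\,\theta(g)+(\zeta-1)\delta_x(g),\qquad\theta(g\chi_x^{-1})=\bar\beta\,\theta(g)+(\bar\zeta-1)\delta_x(g).$$
The functions $1_{x\in y}-1/q$ add up to zero, and their Gram matrix has largest eigenvalue $\frac1q(1-\frac1q)\frac v{v-1}\leq 1$. Hence $\sum_x\delta_x(g)=0$ and $\sum_x|\delta_x(g)|^2\leq 1$.

Fix a small constant $c>0$, and let $K_t$ be the set of $g$ with $|\beta^{-t}\theta(g)-1|\leq c$. Let $t_2$ be the largest integer with $|\beta|^{2t_2}\geq n^2/v$. The bias of a product of $t$ random generators has mean $\beta^t$ and variance $O(1/v)$. So at least half of all sequences of $t_2$ points have their $t$-th partial product in $K_t$ for every $t\leq t_2$.

Since $1/\beta\neq\bar\beta$ and $c$ is small, the conditions $g\in K_t$ and $g\chi_x^{-1}\in K_{t-1}$ force $|\delta_x(g)|$ to be at least a constant multiple of $|\beta|^t$. For a given $g$, at most $C|\beta|^{-2t}$ points have this property, with $C$ depending only on $q$. Reconstructing a sequence backwards from its product, we find
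$$p^r\geq\frac12\prod_{t=1}^{t_2}\frac{v\,|\beta|^{2t}}{C}.$$
As $t_2=(1+o(1))\log v/(2\log(1/|\beta|))$, taking logarithms completes the proof.
\end{proof}

\appendix

\section{Technical lemmas}\label{sec:appendix}

\subsection{Lemma for Section~\ref{sec:moments}}\label{app:moments}

\begin{proof}[Proof of Lemma~\ref{lem:polynomial}]
For $k=2$, take $\alpha=\frac23$ and $\alpha'=-\frac16$. Then $f(z,w)+f(w,z)$ vanishes identically.

Now let $k\geq 4$. For $0\leq j\leq 3$, define
$$A_j(w)=\big(w-\tfrac12\big)^j+w^{k+2-j}\big(1-\tfrac w2\big)^j.$$
These polynomials form a basis of the span of $w^i+w^{k+2-i}$ for $0\leq i\leq 3$. By Cramer's rule, there are integers $c_j$ of size $2^{O(k)}$, not all zero, such that $F=\sum_jc_jA_j$ satisfies
$$F(2)=F'(2)=F(-1)=0.$$
Since $F(w)=w^{k+2}F(1/w)$ and $k$ is even, each of $2$, $\frac12$ and $-1$ is at least a double root.

We apply Descartes' rule of signs to $F(w)$ and $F(-w)$ together. Two consecutive nonzero terms whose exponents differ by $d$ account for at most $d$ sign changes in total. So the terms of degree at most $3$ account for at most three changes, and likewise the terms of degree at least $k-1$. A pair of consecutive terms lying on either side of degree $(k+2)/2$ has equal coefficients and exponents of equal parity, so it accounts for none. Thus $F$ has at most six nonzero real roots, counted with multiplicity, and fewer if $F(0)=0$. Its real roots are therefore exactly the three double roots above. After a change of sign, $F\geq 0$ on $\mathbb R$.

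We have $A_j(-1)=2(-\frac32)^j$ for all $j$, while $A_0(2)=1+2^{k+2}$ and $A_j(2)=(\frac32)^j$ for $j\geq 1$. The equation $F(2)+\frac12F(-1)=0$ therefore gives
$$c_0=-\frac{9\,c_2}{4(2^{k+1}+1)}.$$
It remains to show that $c_2>0$. Let $z,w$ be jointly Gaussian standard variables with correlation $\frac12$. Then $w-z/2$ is independent of $z$ and has variance $\frac34$, so
$$0<\E\big[z^{k+2}F(w/z)\big]=2c_2\Big(\frac34-\frac{9(k+1)}{4(2^{k+1}+1)}\Big)\E z^k.$$
The factor in parentheses is positive for $k\geq 4$. Hence $c_2\geq 1$, and we may take $\alpha=c_3/c_2$ and $\alpha'=c_1/c_2$.
\end{proof}

\subsection{Lemmas for Section~\ref{sec:positive}}\label{app:positive}

Let $y_1,\dots,y_4$ be independent uniform blocks. Write $\eta_i=\eta(x,y_i)$, and $T_J=\E_x\prod_{i\in J}\eta_i$ for $J\subseteq\{1,2,3,4\}$. Then $T_J=0$ when $|J|=1$. For $i\in J$, with the other three blocks fixed, \eqref{eq:bessel} gives
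\begin{equation}\label{eq:fresh}
\E_{y_i}T_J=0,\qquad\E_{y_i}T_J^2=O(1/b).
\end{equation}
For a vector of signs $\epsilon\in\{\pm1\}^4$, put
$$\psi_\epsilon=\E_x\prod_{i=1}^4\big(\tfrac12+\epsilon_i\eta_i\big)=\sum_J2^{|J|-4}\,T_J\prod_{i\in J}\epsilon_i.$$
Given an ordering of the four indices, call $i$ \emph{bad} if $|T_J|>1/n$ for some $J$ whose last element is $i$. Let $d$ be the maximum number of bad indices over all orderings. The first index is never bad, so $d\leq 3$. Revealing the blocks one at a time and using \eqref{eq:fresh}, we get
\begin{equation}\label{eq:depth}
\PP(d\geq j)=O\big((n^2/b)^j\big).
\end{equation}

\begin{lemma}\label{lem:psi}
We always have $|\psi_\epsilon|\leq 4$. If $d=2$, then $|\psi_\epsilon|\leq 1+O(1/n)$. If $d\leq 1$, then $|\psi_\epsilon|\leq\frac14+O(1/n)$.
\end{lemma}

\begin{proof}
A factor with $\epsilon_i=1$ has absolute value $1$, and a factor with $\epsilon_i=-1$ is twice the indicator of $y_i$. Let $S$ be the set of $i$ with $\epsilon_i=-1$. Then $|\psi_\epsilon|\leq 2^{|S|}\,|\bigcap_{i\in S}y_i|/v$. This is at most $4$, and it is at most $1$ if $|S|\leq 2$.

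Suppose $d=2$ and $|S|\geq 3$. If some pair $J\subseteq S$ has $|T_J|\leq 1/n$, then the intersection has density at most $\frac1{16}+O(1/n)$, and we are done. Otherwise, list $S$ first. Every index of $S$ after the first is bad, so $|S|=3$ and the fourth index is not bad. Hence $\psi_\epsilon=\frac12\,\E_x\prod_{i\in S}(\frac12-\eta_i)+O(1/n)$, and the average here lies in $[0,2]$.

If $d=0$, then $\psi_\epsilon=\frac1{16}+O(1/n)$. If $d=1$, take a minimal nonempty $J$ with $|T_J|>1/n$ and list it first. Its last index is bad, so the later ones are not. Thus $|T_{J'}|\leq 1/n$ for all nonempty $J'\neq J$, and
$$\psi_\epsilon=\tfrac1{16}\pm2^{|J|-4}\,T_J+O(1/n).$$
Pick $i\in J$ and let $h=\prod_{j\in J\setminus\{i\}}(\frac12-\eta_j)\geq 0$. Then $\E_xh=2^{1-|J|}+O(1/n)$ and $\E_x[h\eta_i]=\pm T_J+O(1/n)$. Since $|\eta_i|\leq\frac32$, we get $|T_J|\leq 3\cdot2^{-|J|}+O(1/n)$. Therefore $|\psi_\epsilon|\leq\frac1{16}+\frac3{16}+O(1/n)$.
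\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:higher}]
Write $a=\delta_x(g_t)$, $a_*=\delta_x(g_t^*)$ and $T=T_{\{1,2,3,4\}}$. If $\epsilon$ has $l$ negative entries, then averaging over the independent points gives
\begin{equation}\label{eq:swap}
\E\big[a^{4-l}a_*^l\big]=\E\big[T\,\psi_\epsilon^t\big].
\end{equation}
Let $\Delta$ be the sum of $|T_J|$ over the sets $J$ of size $2$ or $3$. Applying \eqref{eq:fresh} first to an index outside $J$ and then to an index in $J$, we get $\E[TT_J]=0$ for these $J$, and
\begin{equation}\label{eq:errors}
\E\big[|T|(|T|+\Delta)\big]=O(b^{-1}),\qquad\E\big[|T|\,\Delta\,(|T|+\Delta)\big]=O(b^{-3/2}).
\end{equation}

Suppose that $\epsilon$ and $\epsilon'$ each have an even number of negative entries. Then $\psi_\epsilon=\frac1{16}+T+\Lambda_\epsilon$, where $\Lambda_\epsilon$ is a linear combination of the $T_J$ with $|J|\in\{2,3\}$, and similarly for $\epsilon'$. In particular $\E[T\Lambda_\epsilon]=\E[T\Lambda_{\epsilon'}]=0$. Note that $(1+O(1/n))^t=O(1)$. When $d\leq 1$, Lemma~\ref{lem:psi} and the mean value theorem give
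$$\psi_\epsilon^t-\psi_{\epsilon'}^t-t\,16^{1-t}(\Lambda_\epsilon-\Lambda_{\epsilon'})=O\big(t^24^{-t}\Delta\,(|T|+\Delta)\big).$$
The left side is $O(1)$ when $d=2$, and it is $O(4^t)=O(b)$ when $d=3$. We multiply by $T$ and take expectations. By \eqref{eq:depth}, \eqref{eq:swap} and \eqref{eq:errors}, the three moments $\E[a^4]$, $\E[a^2a_*^2]$ and $\E[a_*^4]$ differ from one another by $O(t^24^{-t}b^{-3/2}+n^6b^{-2})$. Hence
$$\M_t\big[(X^2-Y^2)^2\big]=O(b\,4^t)\,\E\big[(a^2-a_*^2)^2\big]=O\big(n^2b^{-1/2}+n^64^t/b\big),$$
which is negligible.

Next take $\epsilon=(1,1,1,1)$. Since $\E T=0$, we have $\E[a^4]=\E[T(\psi_\epsilon^t-16^{-t})]$. When $d\leq 1$, the difference in parentheses is $O(t\,4^{-t}(|T|+\Delta))$. As before, we get $\E[a^4]=O(t\,4^{-t}b^{-1}+n^6b^{-2})$. Thus $\M_t[X^4]=O(n)$.

Finally, let $T'=T(y_1,y_2,y_3)$ and $\phi=\varphi(y_1+y_2+y_3)$. Since $\E T'=0$, we have $\E[a^3]=\E[T'(\phi^t-8^{-t})]$. We distinguish three cases.
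\begin{itemize}
\item Case 1: the triple is plain. Then $|\phi|\leq 0.3$ by Lemma~\ref{lem:reps}. Both $T'$ and $\phi-\frac18$ have mean square $O(1/b)$ by \eqref{eq:fresh}. So the contribution is $O(t\,(0.3)^tb^{-1})$.
\item Case 2: some pair is correlated, say $(y_1,y_2)$, and the index $3$ is not bad in the natural ordering. Then $|\phi|\leq\frac12+O(1/n)$. The pair is correlated with probability $O(1/b)$, and $\E_{y_3}|T'|=O(b^{-1/2})$. So the contribution is $O(2^{-t}b^{-3/2})$.
\item Case 3: $(y_1,y_2)$ is correlated and the index $3$ is bad. This has probability $O(n^2b^{-2})$, and $|\phi|\leq 1$.
\end{itemize}
Altogether,
$$\M_t[X^3]=O(b\,2^t)\,\E[a^3]=O\big(t\,(0.6)^t+b^{-1/2}+n^22^t/b\big).$$
This is negligible for $n/2\leq t\leq t_1$.
\end{proof}

\end{document}
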